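\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{nota}[teo]{Remark}
\newtheorem{ex}[teo]{Example}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\co}{\mathsf{co}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title{Compensated Convexity Methods for the Interpolation of Contour Lines:\\
Exact Thresholds, Maximum Principles and Slope Estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhang, Crooks and Orlando showed that the average compensated convex approximation of a function sampled on finitely many level sets interpolates the data and obeys a weak maximum principle, provided that the scale $\lambda$ and the module $M$ are large. We prove an exact maximum principle that holds at every scale, for arbitrary bounded data on an arbitrary closed set. For contour data we then obtain
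$(i)$ a threshold for $\lambda$ that is sufficient for interpolation, and is necessary for almost every, but not every, choice of the heights;
$(ii)$ a necessary and sufficient condition on $M$ for the weak maximum principle;
$(iii)$ a necessary and sufficient condition, in terms of the medial axis, for the strong maximum principle;
$(iv)$ a sharp bound, independent of $\lambda$, for the slope of the interpolant in the plane.
In three or more dimensions there is no such bound, and the worst slope grows linearly in $\lambda$.
\end{abstract}

\noindent{\bf Key words.} compensated convex transforms, contour lines, interpolation, maximum principle, medial axis, Lipschitz estimates

\smallskip\noindent{\bf AMS subject classifications.} 52A41, 41A05, 49J52, 65D05

\section{Introduction}

We study the reconstruction of a function from finitely many of its level sets by compensated convex transforms. Our aim is to replace the sufficient conditions in the level set theorem of Zhang, Crooks and Orlando \cite[Theorem 3.1]{ZCO18} by exact ones, and to strengthen its conclusions.

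\medskip\noindent
A surface reconstructed from contour lines should pass through the contours and stay between the heights of neighbouring contours. Preferably it should also have no artificial terraces or cliffs. For methods based on elliptic equations, such as that of \cite{CMS98}, the second property comes from a comparison principle. Methods based on Delaunay triangulation are known to create terraces of `flat triangles', which are related to the medial axis of the contours \cite{GD02}. The method of \cite{ZCO16,ZCO18}, surveyed in \cite{OCZ20}, uses only two convex envelopes. It has two parameters, and one would like to know which of their values give which of these properties.

\medskip\noindent
We recall the construction. Let $K\subset\R^n$ be non-empty and closed, let $f$ be bounded on $K$, and let
\begin{equation}\label{Eq.Standing}
\lambda>0,\qquad \sup_K|f|\le M\le\infty .
\end{equation}
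Write $f_K^{\pm M}$ for the function equal to $f$ on $K$ and to $\pm M$ elsewhere, and $\co[g]$ for the convex envelope of $g$. The lower and upper compensated convex transforms of \cite{Zha08} are
\[
C^l_\lambda(g)=\co[g+\lambda|\cdot|^2]-\lambda|\cdot|^2,\qquad
C^u_\lambda(g)=\lambda|\cdot|^2-\co[\lambda|\cdot|^2-g].
\]

\begin{defi}[\cite{ZCO16}]
The \emph{average approximation} with scale $\lambda$ and module $M$ is
\[
A^M_\lambda(f_K)=\tfrac12\big(C^l_\lambda(f^M_K)+C^u_\lambda(f_K^{-M})\big).
\]
It is defined on $\R^n$ if $M<\infty$, and on the convex hull $\co[K]$ if $M=\infty$.
\end{defi}

\noindent
Suppose that $f:\R^n\to\R$ is continuous and that $K$ is the union of compact level sets of heights $a_0<\dots<a_m$. Let $\delta_0$ be the least distance between two of them. Theorem 3.1 of \cite{ZCO18} states that if
\begin{equation}\label{Eq.Old}
\lambda>\frac{a_m-a_0}{\delta_0^2},\qquad M>\max_K|f|+\lambda\diam(K)^2,
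\end{equation}
then $A^M_\lambda(f_K)$ equals $f$ on $K$, lies in $[a_{i-1},a_i]$ wherever $f$ does, and equals $a_0$ where $f\le a_0$. For finite $M$ the approximation vanishes far from $K$, so the last two assertions are to be read for bounded regions. We know of no later improvement of this theorem.

\medskip\noindent
We show that the maximum principle needs no lower bound on $\lambda$, and no assumption that the data come from level sets or are continuous. The scale has to be large only to secure interpolation. We identify thresholds $\lambda_*(M)$ and $M_i(\lambda)$ such that the conclusions above hold when
\[
\lambda\ge\lambda_*(M)\qquad\text{and}\qquad M\ge M_i(\lambda)\ \text{ for each region concerned}.
\]
For almost every choice of heights they hold only then. The exceptional heights do exist. For equally spaced heights, $\lambda_*(M)$ is at most $1/m$ times the bound in \eqref{Eq.Old}. If $f$ is $C^{1,1}$, a single scale serves for any number of contours.

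\medskip\noindent
It is pointed out in \cite[Section 3]{ZCO18} that the maximum principle is only a weak one, because terraces may occur. We determine the terraces exactly. We also bound the slope. The Lipschitz estimate of \cite[Section 4]{ZCO16} depends on $\lambda$ and $M$. We prove that in a planar region of inradius $R$, between two contours at distance $\delta$ whose heights differ by $h$, the slope is at most $2hR/\delta^2$ however large $\lambda$ is, as long as $M$ is large enough. The constant $2$ is optimal, and no bound independent of $\lambda$ exists for $n\ge3$.

\medskip\noindent
Section \ref{Sec.Not} fixes the notation. Section \ref{Sec.MP} contains the maximum principle for general sample sets, Section \ref{Sec.LS} the level set theorems, and Section \ref{Sec.Slope} the slope estimates. The explicit examples in Section \ref{Sec.Ex} show in what sense the results are sharp. The proofs are collected in Section \ref{Sec.Proofs}.

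\section{Notation and Preliminaries}\label{Sec.Not}

We assume \eqref{Eq.Standing} throughout and abbreviate
\[
u=C^l_\lambda(f_K^M),\qquad v=C^u_\lambda(f_K^{-M}),\qquad A=A^M_\lambda(f_K)=\tfrac12(u+v).
\]
Replacing $f$ by $-f$ replaces $(u,v,A)$ by $(-v,-u,-A)$; this is what we mean by `symmetry'. When $M=\infty$, statements about $A$ refer to points of $\co[K]$. We write $B(x;r)$ for the open ball and $t^+=\max\{t,0\}$. The \emph{inradius} of an open set $\Omega$ is $\sup_{x\in\Omega}\dist(x,\partial\Omega)$. Convex combinations are finite and have positive weights.

\medskip\noindent
We use standard facts about convex envelopes \cite{Roc70,RW98}. First,
\begin{equation}\label{Eq.Comb}
u(x)=\inf\sum_jt_j\big(f_K^M(y_j)+\lambda|y_j-x|^2\big),\qquad
v(x)=\sup\sum_jt_j\big(f_K^{-M}(y_j)-\lambda|y_j-x|^2\big),
\end{equation}
over all convex combinations $x=\sum_j t_jy_j$. If $f$ is continuous on $K$, the extrema are attained whenever they are finite, because $f^M_K+\lambda|\cdot|^2$ and $\lambda|\cdot|^2-f_K^{-M}$ are lower semicontinuous and grow superlinearly \cite[Corollary 3.47]{RW98}.

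\medskip\noindent
A \emph{lower paraboloid} is a function $P=P(c)-\lambda|\cdot-c|^2$ with $P\le f_K^M$. An \emph{upper paraboloid} is a function $Q=Q(c)+\lambda|\cdot-c|^2$ with $Q\ge f_K^{-M}$. We call $c$ the vertex, and a point where equality holds a contact point. Every lower paraboloid satisfies $P\le u$, and at each interior point $x$ of the domain of $A$ there is one with $P(x)=u(x)$. For a convex combination $x=\sum_j t_jy_j$ we have
\begin{equation}\label{Eq.Par}
P(x)=\sum_jt_j\big(P(y_j)+\lambda|y_j-x|^2\big).
\end{equation}
Hence $u=P$ on the convex hull of the contact points of $P$. Conversely, if $P(x)=u(x)$, then all points of an optimal combination for $u(x)$ are contact points of $P$. The same statements hold for $Q$ and $v$.

\medskip\noindent
We shall need the Moreau envelopes of the data,
\[
\phi(x)=\inf_{y\in K}\big(f(y)+\lambda|y-x|^2\big),\qquad
\psi(x)=\sup_{y\in K}\big(f(y)-\lambda|y-x|^2\big),
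\]
and the supremum of their second difference quotients.

\begin{defi}
The \emph{critical scale} of the data is
\[
\lambda_*(M)=\sup\frac{\max\big\{0,\ f(x)-\sum_jt_jf^M_K(y_j),\ \sum_jt_jf_K^{-M}(y_j)-f(x)\big\}}{\sum_jt_j|y_j-x|^2},
\]
where $x\in K$, and $x=\sum_jt_jy_j$ is a convex combination in which not all $y_j$ equal $x$.
\end{defi}

\noindent By \eqref{Eq.Comb}, $u\le f\le v$ on $K$, and
\begin{equation}\label{Eq.Both}
\lambda\ge\lambda_*(M)\quad\Longleftrightarrow\quad u=v=f\ \text{ on }K .
\end{equation}
Below the critical scale the errors of $u$ and $v$ have opposite signs, and they might cancel in $A$.

\section{A Maximum Principle for General Sample Sets}\label{Sec.MP}

Our first result gives the extreme values of $A$ on any open set that contains no data.

\begin{teo}\label{Thm.MP}
Let $K\subset\R^n$ be non-empty and closed, let $f$ be bounded on $K$, and let $\Omega\subset\R^n\setminus K$ be non-empty and open. The following hold for every $\lambda>0$.
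\begin{itemize}
\item[(i)] If $M=\infty$, then for all $x\in\Omega\cap\co[K]$,
\[
\inf_{\partial\Omega\cap\co[K]}A\le A(x)\le\sup_{\partial\Omega\cap\co[K]}A .
\]
\item[(ii)] If $\sup_K|f|\le M<\infty$, then
\[
\inf_\Omega A=\min\Big\{\inf_{\partial\Omega}A,\ \tfrac12\inf_\Omega(M+\psi)^+\Big\},\qquad
\sup_\Omega A=\max\Big\{\sup_{\partial\Omega}A,\ -\tfrac12\inf_\Omega(M-\phi)^+\Big\}.
\]
\end{itemize}
\end{teo}

\begin{nota}
Part $(i)$ is suggested by Oberman's equation for the convex envelope \cite{Obe07}. Formally, away from $K$ the least eigenvalue of $D^2u$ is $-2\lambda$ and the largest eigenvalue of $D^2v$ is $2\lambda$, so $D^2A$ is never definite. Our proof does not use this equation.
\end{nota}

\noindent
From the critical scale on, each gap in the data is filled using only the data on its boundary. For contour data satisfying \eqref{Eq.Old}, a localisation of this kind is a step in the proof of \cite[Theorem 3.1]{ZCO18}.

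\begin{prop}\label{Prp.Loc}
In the setting of Theorem \ref{Thm.MP}, suppose that $\partial\Omega\subset K$ and $\lambda\ge\lambda_*(M)$.
\begin{itemize}
\item[(i)] In $\Omega$ we have $u=C^l_\lambda(f^M_{\partial\Omega})$ and $v=C^u_\lambda(f^{-M}_{\partial\Omega})$.
\item[(ii)] Suppose also that $\Omega$ has finite inradius $R$ and that $M\ge\sup_{\partial\Omega}|f|+\lambda R^2$. Then $\Omega$ lies in the interior of $\co[\partial\Omega]$, and in $\Omega$ we have $u=C^l_\lambda(f^{\infty}_{\partial\Omega})$ and $v=C^u_\lambda(f^{-\infty}_{\partial\Omega})$.
\end{itemize}
\end{prop}

\section{Level Set Approximations}\label{Sec.LS}

Let $f:\R^n\to\R$ be continuous, let $m\ge1$ and $a_0<\dots<a_m$, and let $K=\bigcup_j\Gamma_j$, where the level sets $\Gamma_j=\{f=a_j\}$ are non-empty. They need not be compact. For $1\le i\le m$ set
\[
h_i=a_i-a_{i-1},\qquad \delta_i=\dist(\Gamma_{i-1},\Gamma_i),\qquad
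\kappa_i=\frac{h_i}{\delta_i^2},\qquad \Omega_i=\{a_{i-1}<f<a_i\}.
\]
We assume that $\delta_i>0$, as is automatic for compact level sets. Put also $\Omega_0=\{f<a_0\}$ and $\Omega_{m+1}=\{f>a_m\}$; either is ignored if it is empty. Let $R_i$ be the inradius of $\Omega_i$ and let $d_j=\dist(\cdot,\Gamma_j)$. Then
\[
\phi=\min_j\,(a_j+\lambda d_j^2),\qquad\psi=\max_j\,(a_j-\lambda d_j^2).
\]
With the convention $a_{-1}=a_0$ and $a_{m+1}=a_m$, the properties in question are
\[
{\rm(I)}\quad A=f\ \text{ on }K,\qquad\qquad
({\rm W}_i)\quad a_{i-1}\le A\le a_i\ \text{ in }\Omega_i\qquad(0\le i\le m+1).
\]
Thus $({\rm W}_0)$ says that $A=a_0$ in $\Omega_0$. Define
\[
M_i(\lambda)=\begin{cases}
2a_{i-1}-\inf_{\Omega_i}\psi&\text{if }a_{i-1}>0,\\
\sup_{\Omega_i}\phi-2a_i&\text{if }a_i<0,\\
0&\text{if }a_{i-1}\le0\le a_i .
\end{cases}
\]

\begin{teo}\label{Thm.LS}
Let $\lambda>0$ and $\max_j|a_j|\le M\le\infty$.
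\begin{itemize}
\item[(i)] Property {\rm(I)} holds if $\lambda\ge\lambda_*(M)$. Moreover $\lambda_*(M)\le\max_i\kappa_i$.
\item[(ii)] Fix $\lambda$, $M$ and the sets $\Gamma_j$, and let the heights vary. For Lebesgue almost every $(a_0,\dots,a_m)$, property {\rm(I)} holds if and only if $\lambda\ge\lambda_*(M)$. If $m=1$, this is true for all heights.
\item[(iii)] Suppose that {\rm(I)} holds. Then $({\rm W}_i)$ holds if and only if $M\ge M_i(\lambda)$. Moreover
\[
M_i(\lambda)\le\min\{|a_{i-1}|,|a_i|\}+\lambda R_i^2 .
\]
\end{itemize}
In particular, {\rm(I)} and $({\rm W}_i)$ hold whenever
\begin{equation}\label{Eq.New}
\lambda\ge\max_{1\le k\le m}\frac{a_k-a_{k-1}}{\delta_k^2},\qquad M\ge\max_j|a_j|+\lambda R_i^2 .
\end{equation}
\end{teo}

\begin{nota}\label{Rmk.LS}
\begin{itemize}
\item[(a)] For equally spaced heights, the bound on $\lambda$ in \eqref{Eq.Old} is $m$ times that in \eqref{Eq.New}. If $\Omega_i$ is bounded, then $R_i\le\diam(K)/2$. By Example \ref{Ex.Kappa}, $\max_i\kappa_i$ is the best threshold that depends only on the heights and the distances $\delta_i$. By Example \ref{Ex.Cancel}, `almost every' cannot be replaced by `every' in $(ii)$.
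\item[(b)] Suppose that $Df$ is Lipschitz with constant $L>0$ and that $M\ge\sup_K\big(|f|+|Df|^2/(2L)\big)$. For $x\in K$, the functions $f(x)+Df(x)\cdot(y-x)\mp\frac L2|y-x|^2$ of $y$ are lower and upper paraboloids for the scale $L/2$. Hence $\lambda_*(M)\le L/2$, however many contours there are. That interpolation holds for such functions is essentially contained in \cite[Section 3]{ZCO16}; part $(iii)$ adds the maximum principle.
\item[(c)] Let $\lambda\ge\lambda_*(M)$. By Proposition \ref{Prp.Loc}$(i)$, we may apply Theorem \ref{Thm.MP} in $\Omega_0$ with $K$ replaced by $\partial\Omega_0$. It follows that $A=a_0$ in $\Omega_0$ if and only if $a_0=0$ or $M\ge|a_0|+\lambda R_0^2$. So the term $\lambda R_i^2$ cannot be reduced.
\end{itemize}
\end{nota}

\noindent
We turn to the strong maximum principle. Fix $1\le i\le m$ and assume that
\begin{equation}\label{Eq.H}
R_i<\infty,\qquad\lambda\ge\lambda_*(M),\qquad M\ge\max\{|a_{i-1}|,|a_i|\}+\lambda R_i^2 .
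\end{equation}
Let $\Pi(c)$ be the set of points of $K$ nearest to $c$. The \emph{medial axis} is the set of those $c$ for which $\Pi(c)$ has at least two points.

\begin{teo}\label{Thm.Strong}
Assume \eqref{Eq.H} and let $x\in\Omega_i$.
\begin{itemize}
\item[(i)] $A(x)=a_{i-1}$ if and only if $x\in\co[\Pi(c)]$ for some $c\in\Omega_i$ with $\lambda\big(d_i(c)^2-d_{i-1}(c)^2\big)\ge h_i$.
\item[(ii)] $A(x)=a_{i}$ if and only if $x\in\co[\Pi(c)]$ for some $c\in\Omega_i$ with $\lambda\big(d_{i-1}(c)^2-d_{i}(c)^2\big)\ge h_i$.
\end{itemize}
Consequently, $a_{i-1}<A<a_i$ throughout $\Omega_i$ if and only if
\[
\lambda\,\big|d_i(c)^2-d_{i-1}(c)^2\big|<h_i\quad\text{for every point $c$ of the medial axis in }\Omega_i .
\]
\end{teo}

\noindent
Thus the terraces grow with $\lambda$, which is a reason to take $\lambda$ as small as interpolation allows; see Example \ref{Ex.Ellipse}.

\section{Slope Estimates}\label{Sec.Slope}

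We keep the notation of Section \ref{Sec.LS}. Under \eqref{Eq.H}, $A$ is locally a difference of finite convex functions in $\Omega_i$, so it is locally Lipschitz there.

\begin{teo}\label{Thm.Slope}
Assume \eqref{Eq.H}. The following estimates hold almost everywhere in $\Omega_i$.
\begin{itemize}
\item[(i)] For every $n$, \ $|DA|\le2\max\{\lambda,\kappa_i\}\sqrt{R_i^2+\delta_i^2}$.
\item[(ii)] If $n=2$ and $\lambda\ge\kappa_i$, then
\[
|DA|\le 2\kappa_iR_i=\frac{2h_iR_i}{\delta_i^2}.
\]
\item[(iii)] If $n=2$, $Df$ is Lipschitz with constant $L$, and $\lambda\ge L/2$, then $|DA-Df|\le3LR_i$.
\end{itemize}
\end{teo}

\begin{nota}
Some point of $\Omega_i$ is equidistant from $\Gamma_{i-1}$ and $\Gamma_i$, so $\delta_i\le2R_i$. Hence in the plane $(i)$ and $(ii)$ give $|DA|\le2\sqrt5\,\kappa_iR_i$ in the whole range \eqref{Eq.H}. Example \ref{Ex.Plane} shows that the constant $2$ in $(ii)$ is optimal. Example \ref{Ex.Sliver} shows that for $n\ge3$ and $\lambda\ge\kappa_i$, estimate $(i)$ is sharp up to a factor that tends to $1$ as $R_i/\delta_i\to\infty$. We do not claim that the constant $3$ in $(iii)$ is optimal.
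\end{nota}

\noindent The planar estimates come from the following result on scattered data.

\begin{prop}\label{Prp.Finite}
Let $K\subset\R^2$ be any finite set and let $M=\infty$. Assume one of the following:
\begin{itemize}
\item[(a)] $|f(y)-f(z)|\le\kappa|y-z|^2$ for all $y,z\in K$, and $\lambda\ge\kappa$;
\item[(b)] $f$ is defined on $\R^2$, $Df$ is Lipschitz with constant $L$, and $\lambda\ge L/2$.
\end{itemize}
Then almost every $x\in\co[K]$ lies in an open disc that does not meet $K$ and whose radius $r$ satisfies $|DA(x)|\le2\kappa r$ in case (a), and $|DA(x)-Df(x)|\le3Lr$ in case (b).
\end{prop}

\noindent
For affine interpolation on a single triangle, gradient estimates in terms of the circumradius are known; see \cite{KT14}. Here $u$ and $v$ in general come from two different triangulations, neither of which need be the Delaunay triangulation. Our proof examines sign changes along a circle, in the spirit of Rad\'o's gradient estimate for saddle surfaces \cite[Chapter 12]{GT83}.

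\section{Prototype Models}\label{Sec.Ex}

\subsection{Prototypes for the thresholds}

\begin{ex}\label{Ex.Kappa}
Let $n$, the heights $a_j$ and the numbers $\delta_i>0$ be arbitrary, and suppose that $\lambda<h_k/\delta_k^2$ for some $k$. Put $f(x)=F(|x|)$, where $F$ is continuous and is chosen as follows. It starts at $F(0)=a_k$ and decreases strictly through $a_{k-1},\dots,a_0$ in steps of lengths $\delta_k,\dots,\delta_1$. It then stays below $a_0$ until it returns to $a_0$ at a radius $T$ with $\lambda T^2\ge a_m-a_0$. From there it increases strictly through $a_1,\dots,a_m$ in steps of lengths $\delta_1,\dots,\delta_m$, and tends to $+\infty$.

The level sets are compact and $\dist(\Gamma_{i-1},\Gamma_i)=\delta_i$. Since $a_k+\lambda|\cdot|^2$ is an upper paraboloid, $v(0)=a_k$. Two antipodal points at distance $\delta_k$ from $0$ give $u(0)\le a_{k-1}+\lambda\delta_k^2<a_k$. So (I) fails for every $M$.
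\end{ex}

\begin{ex}\label{Ex.Cancel}
Let $n=2$, $(a_0,a_1,a_2)=(-1,0,1)$, $\lambda=1/8$ and $M\ge4$. Let $\Gamma_0=\{(1,-1)\}$ and $\Gamma_2=\{(1,1)\}$. Let $\Gamma_1$ consist of the two points $(-1,\pm1)$, the circle $\partial B(0;11)$ and its horizontal diameter. These are the level sets of the function equal to $-d_1/(d_0+d_1)$ in the lower half disc and to $d_1/(d_1+d_2)$ elsewhere. The functions
\[
P=\tfrac18\big(25-(x_1-2)^2-(x_2-5)^2\big),\qquad Q=\tfrac18\big((x_1+2)^2+(x_2-1)^2-1\big)
\]
are a lower and an upper paraboloid, and both equal $f$ at $(\pm1,1)$. For $w$ on the circle, $\mp\frac18|\cdot-w|^2$ are a lower and an upper paraboloid. So $u=v=f$ at all these points.

The data are odd in $x_2$, so $v(x_1,x_2)=-u(x_1,-x_2)$. Hence $A=f$ also at $(\pm1,-1)$ and on the diameter, and (I) holds. All the $({\rm W}_i)$ hold too, since $M_1(\lambda)=M_2(\lambda)=0$ and $\Omega_0=\Omega_3=\varnothing$. However, the points $(-1,1)$ and $(1,-1)$ give $u(0)\le-\frac12+2\lambda<0=f(0)$. Thus $\lambda<\lambda_*(M)$.
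\end{ex}

\begin{ex}\label{Ex.Ellipse}
Let $f(x)=x_1^2/3+x_2^2$, $a_0=0$, $a_1=1$ and $M=\infty$. Then $\kappa_1=1$, and the points $0$ and $(0,\pm1)$ show that $\lambda_*(\infty)=1$. By Theorem \ref{Thm.LS}, (I) holds exactly when $\lambda\ge1$. The points of the medial axis with $d_0\ne d_1$ are the points $(s,0)$ with $2/3<s^2<4/3$. At these points $d_1^2=1-s^2/2$, so $d_0^2-d_1^2=3s^2/2-1$ ranges over $(0,1)$. By Theorem \ref{Thm.Strong}, $\lambda=1$ is the only scale that gives both interpolation and the strong maximum principle. Every scale allowed by \eqref{Eq.Old} produces terraces.
\end{ex}

\subsection{Prototypes for the slope}

In the next two examples $m=1$, $a_0=0$, $a_1=h$ and $M=\infty$. We prescribe a bounded open set $W$ and disjoint compact sets with $\Gamma_1\subset W$ and $\partial W\subset\Gamma_0\subset\overline W$. They are the level sets of the function equal to $hd_0/(d_0+d_1)$ in $W$ and to $-d_0$ elsewhere, and $\Omega_1=W\setminus K$. We write $\kappa=h/\delta^2$.

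\begin{ex}\label{Ex.Plane}
Let $n=2$, $R>\delta/2$, $c=(R,0)$ and $\rho=\sqrt{R^2-h/\lambda}$. Take $\lambda\ge\kappa$ so large that the circles $\partial B(0;\delta)$ and $\partial B(c;\rho)$ cross. Let
\[
W=B(0;\delta)\cup B(c;\rho),\qquad\Gamma_0=\partial W,\qquad\Gamma_1=\{0\}.
\]
Then $\delta_1=\delta$, and $\rho\le R_1\le R$ because $B(c;\rho)\subset\Omega_1\subset B(0;2R)\setminus\{0\}$. The two crossing points belong to $\Pi(c)$, and $\lambda(d_1(c)^2-d_0(c)^2)=h$. By Theorem \ref{Thm.Strong}, $A$ vanishes at their midpoint, which is at distance $(\delta^2+h/\lambda)/(2R)$ from $0$. Since $A(0)=h$,
\[
\|DA\|_{L^\infty(\Omega_1)}\ge\frac{2\kappa R}{1+\kappa/\lambda}.
\]
As $\lambda\to\infty$, the ratio of this lower bound to $2\kappa R_1$ tends to $1$.
\end{ex}

\begin{ex}\label{Ex.Sliver}
Let $n\ge3$.

$(i)$ We use a sliver tetrahedron, the familiar obstruction to gradient estimates on Delaunay meshes; see, for instance, \cite{WW24}. Let $R\ge2\delta$ and $\lambda\ge\kappa$. Put $T=\sqrt{R^2-\delta^2}$ and $\epsilon=h/(4\lambda T)<\delta/2$. Define $s>0$ by $2s^2+4\epsilon^2=\delta^2$, and put $r^2=s^2+\epsilon^2\le\delta^2/2$. Let $W$ be the convex hull of the two balls $B(\pm Te_3;R)$, and let
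\[
\Gamma_1=\{\pm se_1+\epsilon e_3\},\qquad\Gamma_0=\{\pm se_2-\epsilon e_3\}\cup\partial W .
\]
Then $\delta_1=\delta$ and $R_1\le R$. With $\ell(x)=h/2+2\lambda Tx_3$, both functions
\begin{align*}
P&=\ell-\lambda(|x|^2-r^2)=\tfrac h2+\lambda\big(T^2+r^2-|x-Te_3|^2\big),\\
Q&=\ell+\lambda(|x|^2-r^2)=\tfrac h2+\lambda\big(|x+Te_3|^2-T^2-r^2\big)
\end{align*}
equal $f$ at the four isolated points. On $\partial W$ we have $P\le(h-\lambda\delta^2)/2\le0\le Q$. So $u=P$, $v=Q$ and $A=\ell$ on the tetrahedron spanned by the four points. It contains the segment $[-\epsilon e_3,\epsilon e_3]$, and therefore
\[
2\lambda\sqrt{R^2-\delta^2}\le\|DA\|_{L^\infty(\Omega_1)}\le2\lambda\sqrt{R^2+\delta^2}.
\]

$(ii)$ The slope can also be unbounded for fixed data. Let $W=B(0;4)$ and
\[
\Gamma_1=\{\pm e_2-te_3:0\le t\le1\},\qquad\Gamma_0=\{\pm e_1+te_3:0\le t\le1\}\cup\partial W .
\]
For $\lambda\ge h$ and $\sqrt{h/\lambda}\le t\le1$, Theorem \ref{Thm.Strong} with $c=x=\pm te_3$ gives $A(te_3)=0$ and $A(-te_3)=h$. So the interpolants are not even equicontinuous at $0\in\Omega_1$ as $\lambda\to\infty$.
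\end{ex}

\section{Proofs of the Main Results}\label{Sec.Proofs}

We first show that an almost optimal combination in \eqref{Eq.Comb} can be pulled back into $\overline\Omega$.

\begin{lema}\label{Lem.Pull}
Let $\Omega\subset\R^n\setminus K$ be open. Define $\hat u=u$ on $\partial\Omega$ and $\hat u=M$ in $\Omega$. If $x\in\Omega$, $u(x)<\infty$ and $\epsilon>0$, then there is a convex combination $x=\sum_jt_jw_j$ with $w_j\in\overline\Omega$ and
\begin{equation}\label{Eq.Pull}
\sum_jt_j\big(\hat u(w_j)+\lambda|w_j-x|^2\big)\le u(x)+\epsilon .
\end{equation}
\end{lema}

\begin{proof}
We may take $x=0$. Put $U=u+\lambda|\cdot|^2-u(0)$ and $g=f_K^M+\lambda|\cdot|^2-u(0)$. Then $U$ is convex, $U(0)=0$ and $U\le g$. By \eqref{Eq.Comb} there is a convex combination $0=\sum_j\tau_jy_j$ with $\sum_j\tau_jg(y_j)\le\epsilon$.

If $y_j\in\Omega$, let $s_j=1$. Otherwise choose $s_j\in(0,1]$ with $s_jy_j\in\partial\Omega$. Put $w_j=s_jy_j$. Then
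\[
\hat u(w_j)+\lambda|w_j|^2-u(0)\le s_jg(y_j).
\]
This is an equality in the first case, and follows from $U(s_jy_j)\le s_jU(y_j)$ in the second. Let $\sigma=\sum_j\tau_j/s_j\ge1$ and $t_j=\tau_j/(\sigma s_j)$. Then $\sum_jt_j=1$, $\sum_jt_jw_j=0$, and $\sum_jt_js_jg(y_j)\le\epsilon/\sigma\le\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm.MP}]
By symmetry it suffices to treat the infima. Take $x$, $\epsilon$ and a combination as in Lemma \ref{Lem.Pull}. As $v-\lambda|\cdot-x|^2$ is concave,
\[
\sum_jt_j\big(v(w_j)-\lambda|w_j-x|^2\big)\le v(x).
\]
When this is added to \eqref{Eq.Pull} the quadratic terms cancel, and we obtain
\begin{equation}\label{Eq.Cancel}
\sum_jt_j\,\frac{\hat u(w_j)+v(w_j)}2\le A(x)+\frac\epsilon2 .
\end{equation}

\noindent$(i)$: All the values $\hat u(w_j)$ are finite by \eqref{Eq.Pull}. So $w_j\in\partial\Omega\cap\co[K]$, and the left side of \eqref{Eq.Cancel} is $\sum_jt_jA(w_j)$. Now let $\epsilon\to0$.

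\medskip\noindent$(ii)$: Let $\alpha$ be the minimum in the statement. Put $\psi_M=\max\{\psi,-M\}$, so that $(M+\psi)^+=M+\psi_M$. The function $\beta+\lambda|\cdot-c|^2$ is an upper paraboloid if and only if $\beta\ge\psi_M(c)$. In particular $v\le\psi_M$. Since $u\le M$, we get $A\le\frac12(M+\psi)^+$. As $A$ is continuous, it follows that $\inf_\Omega A\le\alpha$.

For the reverse inequality, by \eqref{Eq.Cancel} it is enough to show that $M+v(y)\ge2\alpha$ for $y\in\Omega$. Let $Q$ be an upper paraboloid with $Q(y)=v(y)$, and let $c$ be its vertex. If $c\in\Omega$, then
\[
v(y)\ge Q(c)\ge\psi_M(c)\ge2\alpha-M .
\]
Otherwise the segment from $y$ to $c$ contains a point $w\in\partial\Omega$. Since $Q$ decreases along this segment,
\[
v(y)\ge Q(w)\ge v(w)=2A(w)-u(w)\ge2\alpha-M.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prp.Loc}]
By symmetry we consider only $u$.

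\medskip\noindent$(i)$: Since $f_K^M\le f^M_{\partial\Omega}$, we have $u\le C^l_\lambda(f^M_{\partial\Omega})$. By \eqref{Eq.Both}, $\hat u=f^M_{\partial\Omega}$ on $\overline\Omega$. Lemma \ref{Lem.Pull} and \eqref{Eq.Comb} therefore give the reverse inequality in $\Omega$.

\medskip\noindent$(ii)$: Suppose that $x\in\Omega$ is not interior to $\co[\partial\Omega]$. Then some open half-space with $x$ on its boundary misses $\partial\Omega$. It meets $\Omega$ and is connected, so it lies in $\Omega$. This contradicts $R<\infty$.

Let $u_\infty=C^l_\lambda(f^\infty_{\partial\Omega})$, so that $u_\infty\ge u$. For $y\in\Omega$ choose a lower paraboloid $P$ of $f^\infty_{\partial\Omega}$ with $P(y)=u_\infty(y)$, and let $c$ be its vertex. If $c\in\Omega$, some $w\in\partial\Omega$ has $|w-c|\le R$, and then $P(y)\le P(c)\le f(w)+\lambda R^2\le M$. Otherwise some $w\in\partial\Omega$ lies on the segment from $y$ to $c$, and then $P(y)\le P(w)\le f(w)\le M$. Thus $u_\infty\le\hat u$ on $\overline\Omega$. By \eqref{Eq.Pull} and the convexity of $u_\infty+\lambda|\cdot-x|^2$, we get $u_\infty(x)\le u(x)+\epsilon$ for all $x\in\Omega$ and $\epsilon>0$.
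\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm.LS}]
$(i)$: The first assertion follows from \eqref{Eq.Both}. Put $\kappa=\max_i\kappa_i$, and let $y\in\Gamma_j$ and $z\in\Gamma_k$ with $j<k$. Along the segment from $y$ to $z$, the function $f$ first reaches the values $a_{j+1},\dots,a_k$ in this order. So $|y-z|\ge\delta_{j+1}+\dots+\delta_k$, and
\begin{equation}\label{Eq.Quad}
|f(z)-f(y)|=\sum_{i=j+1}^kh_i\le\kappa\sum_{i=j+1}^k\delta_i^2\le\kappa|y-z|^2 .
\end{equation}
Hence for every $x\in K$ the functions $f(x)\mp\kappa|\cdot-x|^2$ are a lower and an upper paraboloid for the scale $\kappa$. By \eqref{Eq.Both}, $\lambda_*(M)\le\kappa$.

\medskip\noindent$(ii)$: Let $H$ be the set of $a\in\R^{m+1}$ with $a_0<\dots<a_m$ and $|a_j|\le M$. Write $u_a,v_a,A_a$ to show the dependence on $a$. By \eqref{Eq.Comb}, for $x\in K$ the values $u_a(x)$ and $v_a(x)$ are $1$-Lipschitz in $a$ for the maximum norm. So the set
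\[
E_k=\{a\in H:\ A_a=a_k\text{ on }\Gamma_k,\ \text{ and }u_a(x)<a_k\text{ for some }x\in\Gamma_k\}
\]
is the intersection of a closed and an open subset of $H$. If (I) holds and $\lambda<\lambda_*(M)$, then by \eqref{Eq.Both} $u_a<f<v_a$ at some point of $K$. Thus $a\in E_k$ for some $k$.

We claim that $E_k$ meets each line parallel to the $k$-th coordinate axis at most once. Let $a\in E_k$, and let $x\in\Gamma_k$ satisfy $u_a(x)<a_k$. Take an optimal combination for $u_a(x)$, and let $\theta$ be the total weight of its points in $\Gamma_k$. Then $\theta<1$, since otherwise $u_a(x)\ge a_k$. If $a'\in H$ is obtained from $a$ by adding $s>0$ to $a_k$, then
\[
u_{a'}(x)\le u_a(x)+\theta s,\qquad v_{a'}(x)\le v_a(x)+s .
\]
Hence $A_{a'}(x)<a_k+s$, and $a'\notin E_k$. This proves the claim, and $E_k$ is a null set by Fubini's theorem. Finally, $u_a\ge a_0$ and $v_a\le a_m$, so $E_0$ and $E_m$ are empty. This settles the case $m=1$.

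\medskip\noindent$(iii)$: By (I), $a_{i-1}\le A\le a_i$ on $\partial\Omega_i\subset K$. If $M=\infty$, then $({\rm W}_i)$ follows from Theorem \ref{Thm.MP}$(i)$. If $M<\infty$, Theorem \ref{Thm.MP}$(ii)$ shows that $({\rm W}_i)$ is equivalent to
\[
(M+\psi)^+\ge2a_{i-1}\quad\text{and}\quad(M-\phi)^+\ge-2a_i\quad\text{in }\Omega_i .
\]
This is the condition $M\ge M_i(\lambda)$. Using a nearest point of $\partial\Omega_i$, we see that $\psi\ge a_{i-1}-\lambda R_i^2$ and $\phi\le a_i+\lambda R_i^2$ in $\Omega_i$. The bound on $M_i(\lambda)$ follows.
\end{proof}

\noindent
Under \eqref{Eq.H}, Proposition \ref{Prp.Loc}$(ii)$ applies to $\Omega_i$. So for each $x\in\Omega_i$ there is a convex combination $x=\sum_jt_jy_j$ with
\begin{equation}\label{Eq.Rep}
y_j\in\partial\Omega_i\subset\Gamma_{i-1}\cup\Gamma_i,\qquad u(x)=\sum_jt_j\big(f(y_j)+\lambda|y_j-x|^2\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{Thm.Strong}]
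We prove $(i)$; part $(ii)$ follows by symmetry. Write $a=a_{i-1}$.

Let $c\in\Omega_i$ satisfy the inequality in $(i)$, and put $r=d_{i-1}(c)<d_i(c)$. Then $\Pi(c)$ is contained in $\partial\Omega_i\cap\Gamma_{i-1}\cap\partial B(c;r)$. The functions
\[
P=a-\lambda(|\cdot-c|^2-r^2),\qquad Q=a+\lambda(|\cdot-c|^2-r^2)
\]
satisfy $P\le f\le Q$ on $\partial\Omega_i$, with equality on $\Pi(c)$. By Proposition \ref{Prp.Loc}$(ii)$, $u=P$ and $v=Q$ on $\Omega_i\cap\co[\Pi(c)]$. So $A=a$ there.

Conversely, let $A(x)=a$ and take a combination as in \eqref{Eq.Rep}. Using it in the formula \eqref{Eq.Comb} for $v(x)$, we find
\[
a=A(x)\ge\sum_jt_jf(y_j)\ge a .
\]
So all the $y_j$ lie in $\Gamma_{i-1}$, and the combination is also optimal for $v(x)$. Let $Q$ be an upper paraboloid of $f_K^{-M}$ with $Q(x)=v(x)$. Then $Q(y_j)=a$ for all $j$, and $Q(x)<a$. Thus $\{Q<a\}$ is a ball $B(c;r)$ that contains $x$ and misses $\Gamma_{i-1}\cup\Gamma_i$. It therefore lies in $\Omega_i$. The $y_j$ lie on its boundary, so $y_j\in\Pi(c)$ and $r=d_{i-1}(c)$. The inequality $Q\ge a_i$ on $\Gamma_i$ now reads $\lambda(d_i(c)^2-r^2)\ge h_i$.

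For the last assertion, let $c\in\Omega_i$. The midpoint of two distinct points of $\Pi(c)$ lies in $B(c;\dist(c,K))\subset\Omega_i$. Hence $\co[\Pi(c)]$ meets $\Omega_i$ if and only if $c$ is on the medial axis.
\end{proof}

\noindent The planar estimates rest on the following observation.

\begin{lema}\label{Lem.Arc}
Let $Y,Z$ be closed subsets of a circle whose convex hulls have a common interior point, and let $N\ne S$ be points of the circle. Then on one of the two closed arcs from $N$ to $S$, some point of $Z$ strictly precedes some point of $Y$.
\end{lema}

\begin{proof}
Suppose not, and let $p_1,p_2$ be the last points of $Y\cup\{N\}$ on the two arcs. Then $Y$ lies in the union $J$ of the two subarcs from $N$ to $p_1$ and $p_2$, while $Z$ lies in the union $J'$ of the two subarcs from $p_1$ and $p_2$ to $S$. If $p_1\ne p_2$, then $J$ and $J'$ lie in opposite closed half-planes bounded by the line $p_1p_2$. If $p_1=p_2$, then $J$ or $J'$ is a single point. Both cases contradict the hypothesis.
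\end{proof}

\begin{proof}[Proof of Proposition \ref{Prp.Finite}]
In case $(a)$, let $y=\sum_js_jy_j$ and $z=\sum_kt_kz_k$ be convex combinations of points of $K$. Then
\begin{align*}
\sum_kt_kf(z_k)-\sum_js_jf(y_j)&\le\kappa\sum_{j,k}s_jt_k|y_j-z_k|^2\\
&=\kappa\Big(|y-z|^2+\sum_js_j|y_j-y|^2+\sum_kt_k|z_k-z|^2\Big).
\end{align*}
Since $\lambda\ge\kappa$, \eqref{Eq.Comb} gives
\begin{equation}\label{Eq.Two}
v(z)-u(y)\le\kappa|y-z|^2\qquad\text{for }y,z\in\co[K].
\end{equation}
In case $(b)$ both functions $\lambda|\cdot|^2\pm f$ are convex, so
\begin{equation}\label{Eq.Sand}
v\le f\le u\qquad\text{on }\co[K].
\end{equation}
In either case $v\le u$ on $\co[K]$.

As $K$ is finite, $u+\lambda|\cdot|^2$ and $v-\lambda|\cdot|^2$ are piecewise affine. So for almost every $x\in\co[K]$ there are a lower paraboloid $P$ and an upper paraboloid $Q$ with $u=P$ and $v=Q$ near $x$. Then $A$ coincides near $x$ with the affine function $\ell=(P+Q)/2$. Now $Q-P$ is $2\lambda|\cdot|^2$ plus an affine function, and it is non-positive near $x$. So $\Delta=\{Q<P\}$ is an open disc $B(o;r)$ containing $x$. This disc misses $K$, because $P\le f\le Q$ on $K$. On $\partial\Delta$ we have $P=Q=\ell$.

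The set $F=\{u=P\}$ is the convex hull of the contact points of $P$, so it has no extreme point in $\Delta$. Hence all extreme points of $F\cap\overline\Delta$ lie on $\partial\Delta$, and $F\cap\overline\Delta=\co[F\cap\partial\Delta]$. The same holds for $\{v=Q\}$. Therefore $x$ is an interior point of the convex hulls of both
\[
Y=\{y\in\partial\Delta:u(y)=\ell(y)\}\qquad\text{and}\qquad Z=\{z\in\partial\Delta:v(z)=\ell(z)\}.
\]
Choose the axes so that $D\ell=(|D\ell|,0)$, and put $\gamma(\theta)=o+r(\cos\theta,\sin\theta)$.

\medskip\noindent\emph{Case $(a)$.} Apply Lemma \ref{Lem.Arc} with $N=\gamma(0)$ and $S=\gamma(\pi)$. After a reflection if necessary, we obtain $z=\gamma(\theta')\in Z$ and $y=\gamma(\theta)\in Y$ with $0\le\theta'<\theta\le\pi$. Since $\frac{\theta-\theta'}2\le\frac{\theta+\theta'}2\le\pi-\frac{\theta-\theta'}2$,
\[
v(z)-u(y)=\ell(z)-\ell(y)=2r|D\ell|\sin\frac{\theta+\theta'}2\sin\frac{\theta-\theta'}2
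\ge2r|D\ell|\sin^2\frac{\theta-\theta'}2=\frac{|D\ell|}{2r}|y-z|^2 .
\]
By \eqref{Eq.Two}, $|D\ell|\le2\kappa r$.

\medskip\noindent\emph{Case $(b)$.} Let $g=\ell-f$. By \eqref{Eq.Sand}, $g\ge0$ on $Y$ and $g\le0$ on $Z$. Suppose that $|Dg|>Lr$ on $\partial\Delta$. The map $\theta\mapsto Dg(\gamma(\theta))$ is $Lr$-Lipschitz, so a continuous choice $\alpha(\theta)$ of its argument has Lipschitz constant less than $1$. In particular $\alpha(\theta+2\pi)-\alpha(\theta)$, being a multiple of $2\pi$, is zero. Thus $\theta-\alpha(\theta)$ is strictly increasing and gains $2\pi$ in one turn. Since
\[
\frac{d}{d\theta}g(\gamma(\theta))=-r\,|Dg(\gamma(\theta))|\sin\big(\theta-\alpha(\theta)\big),
\]
there are points $N\ne S$ such that $g$ decreases strictly along both arcs from $N$ to $S$. Lemma \ref{Lem.Arc} then gives $z\in Z$ and $y\in Y$ with $0\ge g(z)>g(y)\ge0$, which is absurd. So $|Dg(w)|\le Lr$ for some $w\in\partial\Delta$, and $|Dg(x)|\le Lr+L|x-w|\le3Lr$.
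\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm.Slope}]
We drop the index $i$ from $\Omega_i,R_i,\delta_i,h_i,\kappa_i$.

\medskip\noindent$(i)$: By symmetry it suffices to prove the bound for $|Du(x)|$ at a point $x\in\Omega$ where $u$ is differentiable. Let $P$ be a lower paraboloid of $f^M_K$ with $P(x)=u(x)$, and let $c$ be its vertex. By \eqref{Eq.Rep}, $u(x)>a_{i-1}$. So $\{P>a_{i-1}\}$ is a ball $B(c;t)$ containing $x$, and $|Du(x)|=|DP(x)|\le2\lambda t$. This ball misses $\Gamma_{i-1}$, so $f>a_{i-1}$ on it.

If $t^2\le R^2+h/\lambda$, then $\lambda^2t^2\le\lambda^2R^2+\lambda\kappa\delta^2$, and the bound follows. Otherwise $\{P>a_i\}=B(c;s)$ with $s^2=t^2-h/\lambda>R^2$. This smaller ball misses $\Gamma_i$ and is too large to lie in $\Omega$. Hence $f\ge a_i$ on its closure, which therefore does not contain $x$. The points $y_j$ in \eqref{Eq.Rep} are contact points of $P$, and those in $\Gamma_i$ lie on $\partial B(c;s)$. So some $y_j$ lies in $\Gamma_{i-1}\cap\partial B(c;t)$. The radial segment from this point to $\partial B(c;s)$ meets $\Gamma_i$, whence $t-s\ge\delta$. Then
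\[
\lambda t\le\lambda(t+s)=\frac h{t-s}\le\kappa\delta,
\]
and the bound follows again.

\medskip\noindent$(ii)$ and $(iii)$: By Proposition \ref{Prp.Loc}$(ii)$ we may replace $K$ by $\partial\Omega$ and $M$ by $\infty$. On $\partial\Omega$ we have $|f(y)-f(z)|\le\kappa|y-z|^2$. Let $K_1\subset K_2\subset\cdots$ be finite subsets of $\partial\Omega$ with dense union, and let $u_k,v_k,A_k$ be the corresponding functions. Fix a closed disc $E\subset\Omega$. It lies in the interior of $\co[\partial\Omega]$, hence in the interior of $\co[K_k]$ for large $k$.

We claim that $A_k\to A$ pointwise on $E$. The convex functions $u_k+\lambda|\cdot|^2$ decrease to a convex function $U\ge u+\lambda|\cdot|^2$ that is finite near $E$. An affine function supporting $U$ at $x\in E$ lies below $f+\lambda|\cdot|^2$ on $\bigcup_kK_k$, and so on $\partial\Omega$ by continuity. Hence $U(x)\le u(x)+\lambda|x|^2$, and $u_k\to u$ on $E$. By symmetry $v_k\to v$ on $E$, which proves the claim.

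Next let $R'>R$. For large $k$, every open disc that meets $E$ and misses $K_k$ has radius at most $R'$. Otherwise, for infinitely many $k$ there would be such a disc of radius exactly $R'$. A subsequence of these discs would converge to an open disc of radius $R'$ that misses $\partial\Omega$ and whose closure meets $E$. That disc would lie in $\Omega$, contrary to $R'>R$.

By Proposition \ref{Prp.Finite}, for large $k$ the function $A_k$ is $2\kappa R'$-Lipschitz on $E$ in case $(ii)$, and $A_k-f$ is $3LR'$-Lipschitz on $E$ in case $(iii)$. We conclude by letting $k\to\infty$ and then $R'\to R$.
\end{proof}

\end{document}
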